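\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}

\title[Integrality of Reidemeister torsion]{A short proof of the integrality of Reidemeister torsion for surgeries on the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitano and Nozaki proved that the $\mathit{SL}(2,\mathbb{C})$-Reidemeister torsion of the $p/q$-surgery on the figure-eight knot at an irreducible representation is an algebraic integer when $p=1$ or $q=1$.
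We give a short proof which uses no resultants and works for every slope.
We also reprove and extend their theorem on twist knots by reducing the twisted chain complex modulo primes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Intro}
Let $M$ be a compact connected orientable 3-manifold and $\rho\colon\pi_1(M)\to\SL(2,\C)$ a representation.
The Reidemeister torsion $\tau_\rho(M)$ is a quotient of determinants if $\rho$ is acyclic, and is set to be $0$ otherwise.
Because of the denominator, it need not lie in the ring $\A$ of algebraic integers even when all the entries of $\rho$ do.

For a knot $K\subset S^3$, we write $E(K)$ for its exterior and $S^3_{p/q}(K)$ for the result of $p/q$-surgery, where $p$ and $q$ are always coprime.
Following numerical experiments of Kitano~\cite{Kit16N} on the figure-eight knot $4_1$, Kitano and Nozaki~\cite[Theorem~1.1]{KiNo22} proved that $\tau_\rho(S^3_{p/q}(4_1))\in\A$ when $p=1$ or $q=1$.
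They asked whether this holds for all slopes \cite[Problem~3.9]{KiNo22}.
The main purpose of this paper is to give a simpler proof of their theorem, which at the same time answers this question.

\begin{theorem}
\label{thm:4_1}
Let $p,q$ be coprime integers with $q\neq 0$.
Then $\tau_\rho(S^3_{p/q}(4_1))$ is an algebraic integer for every irreducible representation $\rho\colon\pi_1(S^3_{p/q}(4_1))\to\SL(2,\C)$.
\end{theorem}

Irreducibility is not written in \cite[Theorem~1.1]{KiNo22}, but it is used in the proof there and cannot be dropped: $S^3_2(4_1)$ has an abelian representation with torsion $25/16$.
In Remark~\ref{rem:reducible} we determine exactly which reducible representations have integral torsion when $p\neq0$.

We start from the same classical formulas for $4_1$ as Kitano and Nozaki.
They treat $p=1$ and $q=1$ separately, using the eigenvalue of the longitude in the first case and that of the meridian in the second.
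The second case requires a study of the coefficients of a resultant modulo $16$.
We use instead the eigenvalue $z$ of the core of the surgery, and we write the $A$-polynomial in a form which shows that the square of $(z^p+1)/(z^2-1)$ is an algebraic integer.
Reducing $z^p$ modulo $z^2-1$ then finishes the proof.

Kitano and Nozaki also proved that $\tau_\rho(E(K))\in\A$ if $K$ is a twist knot and $\rho$ is an irreducible representation of $\pi_1(S^3_{\pm1/q}(K))$ with $q$ odd \cite[Theorem~1.2]{KiNo22}.
Their argument uses Newton polygons, boundary slopes, a divisibility lemma for resultants, and the recursion of Hoste and Shanahan~\cite{HoSh04} for $A$-polynomials.
We prove a stronger statement without these tools.

\begin{theorem}
\label{thm:twist_knot}
Let $K$ be a twist knot and let $p,q$ be coprime integers with $0<|p|<2|q|$.
For every irreducible representation $\rho\colon\pi_1(S^3_{p/q}(K))\to\SL(2,\C)$, both $\tau_\rho(E(K))$ and $\tau_\rho(S^3_{p/q}(K))$ are algebraic integers.
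\end{theorem}

This includes the case of $p=\pm1$ and non-zero even $q$, which was predicted in \cite[Remark~3.7]{KiNo22}.
We deduce it from the following criterion, which is not needed for Theorem~\ref{thm:4_1}.

\begin{theorem}
\label{thm:criterion}
Let $M$ be a compact connected orientable $3$-manifold such that $H_1(M;\Z)$ is cyclic.
If $\rho\colon\pi_1(M)\to\SL(2,\A)$ has non-abelian image, then $\tau_\rho(M)\in\A$.
\end{theorem}

Let us mention some related work.
Tran~\cite{Tra16} expressed the torsion of a twist knot exterior as an integral polynomial in traces, so the assertion on $E(K)$ in Theorem~\ref{thm:twist_knot} can also be obtained from his formula and Lemma~\ref{lem:integral}.
Theorem~\ref{thm:criterion} is an arithmetic analogue of the fact that the twisted Alexander invariant of a non-abelian $\SL(2,\C)$-representation of a knot group has no denominator, due to Kitano and Morifuji~\cite{KiMo05} (see also \cite{FKK12}).
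The use of valuations to study traces, as in Lemma~\ref{lem:integral}, goes back to Bass~\cite{Bas84} and to Culler and Shalen~\cite{CuSh83}.
The paper \cite{KiNo22} also contains results on Seifert fibered spaces, recently extended to $\SL(n,\C)$ by Morifuji and Tran~\cite{MoTr26}, and on the continuous variation of torsion.
We do not discuss those here.

\section{Preliminaries}
\label{sec:Preliminaries}
The material in this section is known.
The proof of Theorem~\ref{thm:4_1} uses only the surgery formula \eqref{eq:surgery} and Lemma~\ref{lem:4_1}.

\subsection{Reidemeister torsion and Dehn surgery}
Fix a cell decomposition of $M$, and let $\cc_i$ be a basis of $C_i=C_i(M;\C^2_\rho)$ given by lifts of the $i$-cells and the standard basis of $\C^2$.
If $C_\ast$ is acyclic, choose for each $i$ a family $\bb_i$ in $C_i$ which $\partial_i$ maps to a basis of $\Im\partial_i$.
Then $(\partial\bb_{i+1},\bb_i)$ is a basis of $C_i$, and
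\begin{equation}
\label{eq:def}
\tau_\rho(M)=\prod_{i=0}^3\det[\partial\bb_{i+1},\bb_i/\cc_i]^{(-1)^{i+1}},
\end{equation}
where the brackets denote the change of basis matrix.
This is the convention of \cite{KiNo22}.
The sign of $\tau_\rho(M)$ plays no role below.

Let $K$ be a 2-bridge knot, with the usual presentation $\ang{x,y\mid r}$ of its group by two meridians.
If $\tr\rho(x)\neq2$, then Johnson's formula (see \cite[Section~4.3]{Tra16}) gives the torsion in terms of a Fox derivative:
\begin{equation}
\label{eq:Fox}
\tau_\rho(E(K))=\frac{\det\rho(\partial r/\partial y)}{2-\tr\rho(x)}.
\end{equation}

Let $\mu$ and $\lambda$ be a meridian and a preferred longitude, and let $\gamma$ be the core of the solid torus attached in the $p/q$-surgery.
Then $\gamma$ is a product of powers of $\mu$ and $\lambda$, and for a suitable orientation of $\gamma$ we have
\[
\mu=\gamma^q,\qquad \lambda=\gamma^{-p}\qquad\text{in }\pi_1(S^3_{p/q}(K)).
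\]
If $\tr\rho(\gamma)\neq2$, the solid torus and its boundary are acyclic, with torsions $(2-\tr\rho(\gamma))^{-1}$ and $1$.
The multiplicativity of torsion (see \cite{Tur01}) therefore gives
\begin{equation}
\label{eq:surgery}
\tau_\rho(S^3_{p/q}(K))=\frac{\tau_\rho(E(K))}{2-\tr\rho(\gamma)}.
\end{equation}
In both \eqref{eq:Fox} and \eqref{eq:surgery}, the two sides vanish together in the non-acyclic case.

\subsection{Representations of twist knot groups}
\label{subsec:Riley}
The group of the twist knot $J(2,2n)$, $n\neq0$, is
\[
\ang{x,y\mid w^nx=yw^n},\qquad w=yx^{-1}y^{-1}x,
\]
with $\mu=x$ and $\lambda=\bar w^nw^n$, where $\bar w=xy^{-1}x^{-1}y$ (see \cite{HoSh04,Tra16}).
The figure-eight knot is the case $n=-1$.

Let $\rho$ be an irreducible representation and let $s$ be either eigenvalue of $\rho(x)$.
Following Riley~\cite{Ril84}, take a basis consisting of an $s$-eigenvector of $\rho(x)$ and a suitably scaled $s^{-1}$-eigenvector of $\rho(y)$, so that
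\[
\rho(x)=\begin{pmatrix}s&1\\0&s^{-1}\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}s&0\\-t&s^{-1}\end{pmatrix},\qquad t\neq0.
\]
The matrix $\rho(\lambda)$ commutes with $\rho(x)$, so it is upper triangular.
Put
\[
L=\rho(\lambda)_{11},\quad m=s+s^{-1},\quad u=1+t,\quad b=s^{-1}-su,\quad c=s-s^{-1}u.
\]
Multiplying out, we find
\begin{equation}
\label{eq:w}
\rho(w)=\begin{pmatrix}1-s^2t&b\\-tb&u^2-s^{-2}t\end{pmatrix},\qquad
\rho(\bar w)=\begin{pmatrix}u^2-s^2t&c\\-tc&1-s^{-2}t\end{pmatrix}.
\end{equation}
These two matrices have the same trace $T$.
For $k\in\Z$, let $\phi_k=\rho(w^k)_{11}-(s-s^{-1})\rho(w^k)_{12}$.
By \eqref{eq:w} and the Cayley--Hamilton theorem,
\begin{equation}
\label{eq:phi}
\begin{gathered}
\phi_0=1,\qquad \phi_1=m^2-2-u,\qquad \phi_{-1}=u^2-(m^2-3)u+1,\\
T=\phi_1+\phi_{-1},\qquad \phi_{k+1}+\phi_{k-1}=T\phi_k.
\end{gathered}
\end{equation}

\begin{lemma}[cf.\ \cite{Ril84,HoSh04}]
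\label{lem:Riley}
We have $\phi_n=0$ and $b+cL=0$.
\end{lemma}

\begin{proof}
The $(1,2)$-entry of $\rho(w^nx)-\rho(yw^n)$ is $\phi_n$.
Next, since the traces agree, we can write $\rho(w^n)=\alpha\rho(w)+\beta I_2$ and $\rho(\bar w^n)=\alpha\rho(\bar w)+\beta I_2$ with the same $\alpha,\beta\in\C$.
Here $\alpha\neq0$, for otherwise $\rho(x)=\rho(y)$.
The $(2,1)$-entries of $\rho(w^n)=\rho(\bar w^n)^{-1}\rho(\lambda)$ give $-\alpha tb=\alpha tcL$.
\end{proof}

In the next lemma, (1) is the $A$-polynomial of $4_1$ \cite{CCGLS94}, (2) is its cusp shape, and (3) is Kitano's formula \cite{Kit94E}.
We include the computations for completeness.

\begin{lemma}
\label{lem:4_1}
For an irreducible representation $\rho$ of $\pi_1(E(4_1))$, the following hold.
\begin{enumerate}
\item $L+2+L^{-1}=(m^2-1)(s-s^{-1})^2$.
\item If $s=\pm1$, then $\rho(\mu^p\lambda^q)\neq I_2$ for all $(p,q)\neq(0,0)$.
\item If $s\neq1$, then $\tau_\rho(E(4_1))=2-2m$.
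\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation $\phi_{-1}=0$ gives $u\neq0$, $(1+u)^2=(m^2-1)u$, and $bc=u^2-(m^2-2)u+1=-u$.
Since $L=-b/c$ and $c-b=(s-s^{-1})(1+u)$,
\[
L+2+L^{-1}=-\frac{(c-b)^2}{bc}=(m^2-1)(s-s^{-1})^2.
\]

(2) Here $t^2+t+1=0$ and $b=c=-st$.
By \eqref{eq:w}, the matrix $\rho(\lambda)=\rho(\bar w)^{-1}\rho(w)^{-1}$ has diagonal entries $-1$ and $(1,2)$-entry $2st(1-t)=\pm2\sqrt{-3}$.
Hence $\rho(\mu^p\lambda^q)_{12}=\pm p\pm2q\sqrt{-3}\neq0$.

(3) For $r=w^{-1}xwy^{-1}$ we have
\begin{equation}
\label{eq:derivative}
\partial r/\partial y=(1-y)(x^{-1}-w^{-1})-1.
\end{equation}
Let $N=\rho((1-y)(x^{-1}-w^{-1}))$.
Both $xw^{-1}$ and $yw^{-1}$ are conjugate to meridians, $\tr\rho(yx^{-1})=1+u$, and $T=\phi_1$.
Thus $\det N=(2-m)^2$ and $\tr N=2m-T-(1+u)=2m+1-m^2$.
It follows that $\det(N-I_2)=\det N-\tr N+1=(2-2m)(2-m)$, and \eqref{eq:Fox} applies.
\end{proof}

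\section{Integrality of Reidemeister torsion}
\label{sec:integrality}
We prove Theorem~\ref{thm:4_1} first, and then Theorems~\ref{thm:criterion} and \ref{thm:twist_knot}.
Recall that a root of a monic polynomial over $\A$ lies in $\A$.

\subsection{The proof of Theorem~\ref{thm:4_1}}

\begin{proof}[Proof of Theorem~\ref{thm:4_1}]
Put $\rho$ in the form of Section~\ref{subsec:Riley}.
The matrix $\rho(\gamma)$ is upper triangular, and $z=\rho(\gamma)_{11}$ satisfies $s=z^q$ and $L=z^{-p}$.
Lemma~\ref{lem:4_1}(2) shows that $z\neq\pm1$.
By \eqref{eq:surgery} and Lemma~\ref{lem:4_1}(3),
\begin{equation}
\label{eq:tau}
\tau_\rho(S^3_{p/q}(4_1))=z(m-1)\cdot\frac{2}{(z-1)^2}.
\end{equation}
Lemma~\ref{lem:4_1}(1) becomes
\begin{equation}
\label{eq:z}
z^p+2+z^{-p}=(m^2-1)(z^q-z^{-q})^2=z^{4q}-z^{2q}-z^{-2q}+z^{-4q}.
\end{equation}
If $|p|\neq4|q|$, the highest and lowest powers of $z$ in this equation have coefficients $\pm1$.
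If $|p|=4|q|$, then $|q|=1$ and the equation reads $(z+z^{-1})^2=0$.
In both cases $\Z[z^{\pm1}]\subset\A$.
In particular $z(m-1)\in\A$, and it remains to show that $2/(z-1)^2\in\A$.

By \eqref{eq:z},
\[
\left(\frac{z^p+1}{z^2-1}\right)^2=z^{p-2q}(m^2-1)\left(\frac{z^{2q}-1}{z^2-1}\right)^2\in\Z[z^{\pm1}],
\]
so $z^2-1$ divides $z^p+1$ in $\A$.
Modulo $z^2-1$, the number $z^p+1$ is congruent to $z+1$ if $p$ is odd and to $2$ if $p$ is even.
In the first case $1/(z-1)\in\A$, and we are done.
In the second case $\theta=2/(z^2-1)\in\A$, and
\[
\frac{2}{(z-1)^2}=\theta+(z+1)\theta^2\in\A.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:reducible}
Let $p\neq0$ and let $\rho$ be a reducible representation of $\pi_1(S^3_{p/q}(4_1))$, taken to be upper triangular.
Each of $\mu$ and $\gamma$ generates the first homology group $\Z/p\Z$, so $s=\rho(\mu)_{11}$ and $z=\rho(\gamma)_{11}$ are roots of unity of the same order $d$, which divides $p$.
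If $d=1$, which is automatic for $p=\pm1$, then $\rho$ fixes a non-zero vector and the torsion is $0$.
If $d>1$, both diagonal entries of the image of \eqref{eq:derivative} are $m-3$, where $m=s+s^{-1}$.
Hence
\[
\tau_\rho(S^3_{p/q}(4_1))=\frac{(m-3)^2}{(2-m)(2-z-z^{-1})}.
\]
If $d$ is not a prime power, then $1-s$ and $1-z$ are units, and so is the denominator.
If $d$ is a prime power, then $2-m$ is not a unit, while the numerator is congruent to $1$ modulo $2-m$.
Therefore, for $d>1$, the torsion lies in $\A$ if and only if $d$ is not a prime power.
For $d=2$ its value is $25/16$.
\end{remark}

\subsection{The proofs of Theorems~\ref{thm:criterion} and \ref{thm:twist_knot}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $\rho$ is acyclic.
Since $\pi_1(M)$ is finitely generated, $\rho$ takes values in $\SL(2,\OO)$ for the ring of integers $\OO$ of some number field.
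It suffices to show that $\tau_\rho(M)$ lies in the localization $\OO_\pp$ for each maximal ideal $\pp$.
Let $F=\OO/\pp$ and let $\ell$ be its characteristic.

We claim that the $\pi_1(M)$-module $F^2$ has no non-zero invariants or coinvariants.
Otherwise, since the determinant is $1$, the image of $\pi_1(M)$ in $\SL(2,F)$ is conjugate to a group of unipotent triangular matrices, and hence is an $\ell$-group.
The kernel of $\SL(2,\OO/\pp^j)\to\SL(2,F)$ is an $\ell$-group for every $j\geq1$, so the image of $\pi_1(M)$ in $\SL(2,\OO/\pp^j)$ is a finite $\ell$-group too.
Its abelianization is cyclic, so it is cyclic by Burnside's basis theorem.
Thus $\rho$ is abelian modulo every power of $\pp$.
This makes $\rho$ abelian, and the claim follows.

By the claim, $H_0(M;F^2)=0$, and by Poincar\'e duality $H_3(M;F^2)\cong H^0(M,\partial M;F^2)=0$.
That is, modulo $\pp$, the map $\partial_1$ is surjective and $\partial_3$ is injective.
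We may therefore take $\bb_3=\cc_3$ and choose subsets $\bb_1\subset\cc_1$ and $\bb_2\subset\cc_2$ such that $\partial\bb_1$ and $(\partial\bb_3,\bb_2)$ are bases modulo $\pp$ in degrees $0$ and $2$.
They are then bases over $\C$.
As $\Im\partial_3=\ker\partial_2$ over $\C$, these families can be used in \eqref{eq:def}, which is the usual computation of torsion by minors (cf.\ \cite[Section~2]{Tur01}):
\[
\tau_\rho(M)=\frac{\det[\partial\bb_2,\bb_1/\cc_1]}{\det[\partial\bb_1/\cc_0]\,\det[\partial\bb_3,\bb_2/\cc_2]}.
\]
All three determinants lie in $\OO$, and the two in the denominator do not lie in $\pp$.
\end{proof}

\begin{lemma}
\label{lem:integral}
Under the assumptions of Theorem~\ref{thm:twist_knot}, $\rho$ is conjugate to a representation into $\SL(2,\A)$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{subsec:Riley}, with $K=J(2,2n)$.
Suppose that $s\notin\A$.
Since $\A$ is the intersection of the valuation rings of $\C$ \cite[Corollary~5.22]{AtMa69}, there is a non-archimedean valuation $\|\cdot\|$, written multiplicatively, with $\|s\|>1$.
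From $s^pL^q=1$ and $0<|p|<2|q|$ we obtain
\[
\|s\|^{-2}<\|L\|<\|s\|^2,\qquad \|L\|\neq1.
\]
The equation $b+cL=0$ of Lemma~\ref{lem:Riley} reads $u(s^2+L)=1+s^2L$, so $\|u\|=\|L\|$.
By \eqref{eq:phi},
\[
\|\phi_1\|=\|s\|^2,\qquad \|\phi_{-1}\|=\|s\|^2\|L\|.
\]
These two values are distinct and greater than $\|\phi_0\|=1$, and hence $\|T\|=\|\phi_1+\phi_{-1}\|>1$.
The recursion in \eqref{eq:phi} now gives, by induction on $k\geq1$,
\[
\|\phi_{\pm(k+1)}\|=\|T\|\,\|\phi_{\pm k}\|>\|\phi_{\pm k}\|.
\]
This contradicts $\phi_n=0$.

Thus $s\in\A$, and $s^{-1}\in\A$ as well because $s$ was an arbitrary eigenvalue of $\rho(x)$.
By \eqref{eq:phi}, $\phi_n$ is a polynomial in $u$ over $\Z[m]$ with leading coefficient $\pm1$.
Hence $t=u-1\in\A$, and all the entries of $\rho(x)$ and $\rho(y)$ lie in $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist_knot}]
The first homology groups of $E(K)$ and $S^3_{p/q}(K)$ are cyclic, and the two fundamental groups have the same non-abelian image under $\rho$.
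By Lemma~\ref{lem:integral}, Theorem~\ref{thm:criterion} applies to both manifolds.
\end{proof}

\end{document}
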